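\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\x}{\mathsf x}

\begin{document}

\title[Nonradial solutions in nonconvex cones]{Bifurcation and infinitely many nonradial solutions\\ in nonconvex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35B32; 35B33; 35J20}
\keywords{Critical exponent, Neumann problem in cones, Bifurcation, Mean curvature, Linking}

\begin{abstract}
We study positive solutions of the critical Neumann problem in the cone spanned by a smooth domain $D\subset\S^{N-1}$, $N\ge3$. Nonradial solutions are known to bifurcate from the standard bubble when, under a particular dilation of $D$, a simple first Neumann eigenvalue crosses $N-1$. We obtain an analytic branch for eigenvalues of any index and multiplicity and for general analytic deformations. We then show that symmetry breaking needs no spectral condition: if the mean curvature of the cone is negative at one point, there are infinitely many nonradial positive solutions with distinct energies. In $\R^3$ this covers every smooth nonconvex cone, and so gives the converse of the symmetry theorem of Lions, Pacella and Tricarico. In every dimension it disproves the conjecture that bubbles are the only solutions when $\lambda_1(D)\ge N-1$.
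\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$, let $D\subset\S^{N-1}$ be a smooth domain with nonempty boundary, and set $\Sigma_D=\{\rho\theta:\rho>0,\ \theta\in D\}$. We are concerned with the problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=u^{q-1},\quad u>0&\text{in }\Sigma_D,\\
\partial_\nu u=0&\text{on }\partial\Sigma_D\setminus\{0\},\\
u\in\mathcal D^{1,2}(\Sigma_D),
\end{cases}
\qquad q=2^*=\frac{2N}{N-2},
\end{equation}
where $\mathcal D^{1,2}$ consists of the functions in $L^q$ with gradient in $L^2$. The energy of a solution is $\frac1N\int u^q$. The radial solutions are the standard bubble
$$
U(x)=c_0(1+|x|^2)^{-\frac{N-2}2},\qquad c_0=(N(N-2))^{\frac{N-2}4},
$$
and its rescalings, and they all have the same energy.

Lions, Pacella and Tricarico \cite{LPT} proved that in a convex cone every solution is a bubble; see \cite{CFR,CDGL} for extensions. Nonradial least energy solutions were found in certain nonconvex cones in \cite{CP}. Denote by $0=\lambda_0(D)<\lambda_1(D)\le\dots$ the Neumann eigenvalues of $D$. In \cite{CPP} least energy solutions were shown to be nonradial if $\overline D$ lies in the hemisphere $\S^{N-1}_+$ and $\lambda_1(D)<N-1$. The threshold was then examined by Pacella, Polvara and Provenzano. Let $r$ be the distance from the north pole. The \emph{geodesic dilation} of factor $\alpha$ is the map $r\mapsto\alpha r$ along meridians.

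\begin{theorem}[\cite{PPP}]\label{old}
Let $D\subset\S^{N-1}_+$ and let $D_\alpha$ be its geodesic dilations. Suppose that $\lambda_1(D)=N-1$ is simple and that
\begin{equation}\label{cap}
r\cot r>\tfrac{N-4}{N-2}\quad\text{in }D.
\end{equation}
Then a $C^1$ curve $(\alpha_s,v_s)$ of nonradial solutions in $\Sigma_{D_{\alpha_s}}$ bifurcates from $(1,U)$.
\end{theorem}

Condition \eqref{cap} is void for $N=3,4$. It enters \cite{PPP} through the transversality lemma.

Our first result removes the simplicity and the restriction to $\lambda_1$, and allows general domains and deformations. An \emph{analytic deformation} of $D$ is a family $D_\alpha=\phi_\alpha(D)$, where $\phi_\alpha(\theta)\in\S^{N-1}$ is real analytic in $(\alpha,\theta)$ near $\{1\}\times\overline D$ and $\phi_1=\mathrm{id}$. We say that it \emph{crosses the threshold} if $N-1$ is not an eigenvalue of $D_\alpha$ for $\alpha\ne1$ close to $1$, and
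$$
\mathfrak n(\alpha)=\#\{j\ge0:\lambda_j(D_\alpha)<N-1\}
$$
takes different values on the two sides of $1$.

\begin{theorem}\label{bif}
Let $D_\alpha$ be an analytic deformation of $D$ which crosses the threshold. Then there is an injective analytic curve $(-\epsilon,\epsilon)\ni s\mapsto(\alpha_s,v_s)$ with $(\alpha_0,v_0)=(1,U)$ such that, for $s\neq0$, $v_s$ is a nonradial solution of \eqref{P} in $\Sigma_{D_{\alpha_s}}$. Moreover:
\begin{enumerate}
\item[(i)] Let $D\subset\S^{N-1}_+$ have $N-1$ as an eigenvalue, of any index and multiplicity. Then the volume dilations of Section \ref{dil} always cross the threshold, and the geodesic dilations do so under \eqref{cap}.
\item[(ii)] Let $\mathcal E$ be the eigenspace of $N-1$ on $D$, and suppose that $Y^2\not\perp\mathcal E$ for every $Y\in\mathcal E\setminus\{0\}$. Then $\alpha_s\ne1$ for $s\ne0$. If also $\dim\mathcal E=1$, then $\alpha_s-1$ changes sign at $s=0$.
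\end{enumerate}
\end{theorem}

The property $\alpha_s\neq1$ is also listed in the statement in \cite{PPP}. It does not follow from the Crandall--Rabinowitz theorem alone, and we claim it only under the assumption in (ii).

Bifurcation only reaches cones close to a degenerate one. Away from these, Antonini, Pacella, Polvara and Provenzano \cite[Section 1]{APPP} conjectured that the classification of \cite{LPT} remains true whenever $\lambda_1(D)\ge N-1$. Our second and principal result gives nonradial solutions regardless of the spectrum. For $p\in\partial D$ let $H(p)$ be the sum of the principal curvatures of $\partial\Sigma_D$ at $p$, with the sign for which $H\ge0$ on convex cones. Put
$$
m_0=\int_{\R^N_+}U^q,\qquad E=\frac{m_0}N .
$$

\begin{theorem}\label{mult}
Let $N\ge3$ and suppose that $H<0$ at some point of $\partial D$. Then \eqref{P} has infinitely many nonradial solutions with pairwise distinct energies. They are invariant under the Kelvin transform. More precisely, there is $C>0$ such that for every large power $k$ of $2$ there is such a solution with energy in
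$$
E\,\mathbb Z+\big(0,\ Ck^{-\frac1{N-2}}\log k\big].
$$
\end{theorem}

No symmetry or nondegeneracy is assumed, and $D$ need not lie in a hemisphere. Since the energies differ, the solutions are not related by dilations or isometries.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] If $N=3$ and $\Sigma_D$ is not convex, then \eqref{P} has infinitely many nonradial solutions with distinct energies.
\item[(ii)] For all $N\ge3$ and $\Lambda>0$, the same conclusion holds in some Lipschitz cone $\Sigma_D$ with $D$ smooth, $\overline D\subset\S^{N-1}_+$ and $\lambda_1(D)>\Lambda$.
\end{enumerate}
\end{corollary}

Thus in $\R^3$ convexity is necessary and sufficient for the classification of \cite{LPT}, and the conjecture of \cite{APPP} fails for \eqref{P} in all dimensions. We make no claim about least energy solutions. For $N\ge4$, Theorem \ref{mult} leaves open the nonconvex cones with $H\ge0$.

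For Theorem \ref{bif} we replace the Crandall--Rabinowitz theorem by the classical approach to analytic gradient equations (see \cite{Bo,Ch}). As in \cite{PPP}, we work with Kelvin invariant functions. Condition \eqref{cap} is avoided by using dilations with constant Jacobian.

Theorem \ref{mult} is suggested by the work of Wang, Wei and Yan \cite{WWY}. They constructed infinitely many solutions of the Lin--Ni problem, made of many boundary bubbles, in certain symmetric nonconvex bounded domains. Having no symmetry, we use a linking argument instead. By an expansion which goes back to \cite{AM}, $k$ very concentrated bubbles in $\{H<0\}$ have energy slightly above $kE$. On the other hand, the interaction of many bubbles lowers the energy, as in Bahri and Coron \cite{BC}. We slice $\partial D$ into one-dimensional sets and put all the bubbles on one slice, which keeps the energy below $kE+o(1)$ as $k\to\infty$. The two families are linked by a parity argument on binary trees, borrowed from Gromov's proof of the waist inequality \cite{Gr}. The resulting level is not a multiple of $E$, so it cannot be due to bubbling alone.

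The closest method that we know of is that of Chen and Ma \cite{CM}, for the existence of positive solutions of Yamabe-type equations with general potentials. They too combine a constraint on local masses, which forces the energy above a multi-bubble level, with cycles of test functions, a positive flow and energy quantization. In our problem one solution is present from the start, and it is the smallness of the excess over $kE$ that yields new ones. Loss of compactness at the vertex and at infinity is prevented by a cone of monotone functions, a device used for the H\'enon equation in \cite{Le}.

\medskip
\textbf{Organization of the paper.} Section \ref{geo} contains the geometric constructions. Theorem \ref{bif} is proved in Section \ref{secbif}, and Theorem \ref{mult} and Corollary \ref{cor} in Section \ref{secmult}.

\section{Geometric preliminaries, and a class of configurations on the boundary}\label{geo}

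\subsection{From the cone to the cylinder}
Put $\kappa=\frac{N-2}2$, $M=\R\times D$ and $\Gamma=\partial D$. The substitution $u(x)=|x|^{-\kappa}w(\log|x|,x/|x|)$ identifies $\mathcal D^{1,2}(\Sigma_D)$ with $H^1(M)$, and
$$
\int_{\Sigma_D}|\nabla u|^2=\|w\|^2:=\int_M|\nabla w|^2+\kappa^2w^2,\qquad \int_{\Sigma_D}|u|^q=\int_M|w|^q .
$$
We write $\langle\cdot,\cdot\rangle$ for the corresponding scalar product. Solutions of \eqref{P} are the nonzero critical points of
$$
I(w)=\frac12\|w\|^2-\frac1q\int_Mw_+^q ,
$$
and $I$ gives their energy. Kelvin invariance means that $w(t,\theta)$ is even in $t$. The bubble becomes $w_0=c_0(2\cosh t)^{-\kappa}$. We identify $p\in\Gamma$ with $(0,p)\in\partial M$ and measure distances in $\R\times\R^N$.

\subsection{Dilations on the sphere}\label{dil}
Let
$$
\gamma(r)=\sin^{2-N}r\int_0^r\sin^{N-2}\tau\,d\tau .
$$
The field $Z=\gamma(r)\partial_r$ is analytic away from the south pole, and $\operatorname{div}Z=\gamma'+(N-2)\gamma\cot r=1$. The \emph{volume dilation} $\phi_\alpha$ is its flow at time $\log\alpha$.

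\begin{proposition}\label{mono}
Statement {\rm(i)} of Theorem \ref{bif} holds.
\end{proposition}

\begin{proof}
The eigenvalues of $D_\alpha$ are those of $D$ with the metric $g_\alpha=\phi_\alpha^*g$, where $g$ is the round metric. By analytic perturbation theory \cite[Chapter VII]{Ka}, those near $N-1$ form finitely many analytic branches $\lambda(\alpha)$ with analytic eigenfunctions. It suffices to show that $\lambda'(1)<0$ for each branch.

Let $Y$ be the normalized eigenfunction of the branch at $\alpha=1$, and $\nabla^TY$ the part of $\nabla Y$ orthogonal to $\partial_r$. For any deformation with initial velocity $Z=\gamma(r)\partial_r$, differentiating the Rayleigh quotient gives
$$
\lambda'(1)=-2\int_D\big(\gamma'Y_r^2+\gamma\cot r\,|\nabla^TY|^2\big)+\int_D\operatorname{div}Z\,\big(|\nabla Y|^2-\lambda Y^2\big).
$$
For volume dilations the last integral vanishes. For $0<r<\pi/2$,
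$$
0<\gamma\cot r\le\sin^{1-N}r\int_0^r\cos\tau\sin^{N-2}\tau\,d\tau=\frac1{N-1}.
$$
Hence $\gamma'\ge\frac1{N-1}$ and $\lambda'(1)<0$.

For geodesic dilations we argue as in \cite{PPP}. Now $\gamma=r$, and with $b=r\cot r\in(0,1)$,
$$
\lambda'(1)=\int_D\big((N-2)b-1\big)Y_r^2+\big(1+(N-4)b\big)|\nabla^TY|^2-\lambda\big(1+(N-2)b\big)Y^2 .
$$
The first two coefficients are at most $\max\{1,N-3\}$, while $1+(N-2)b>\max\{1,N-3\}$ by \eqref{cap}. Since $\int|\nabla Y|^2=\lambda\int Y^2$, again $\lambda'(1)<0$.
\end{proof}

\subsection{Slicing the boundary}
In the rest of this section we assume that $H<0$ somewhere. Recall that $\dim\Gamma=N-2$. We set $\R^0=\{0\}$.

\begin{lemma}\label{slice}
There are a continuous map $f:\Gamma\to\R^{N-3}$, a constant $L\ge1$, and a smooth chart $\x=(\x_1,\dots,\x_{N-2})$ of $\Gamma$ mapping a compact set $\cB\subset\{H<0\}$ onto the closed unit ball, such that:
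\begin{enumerate}
\item[(a)] for $0<r\le1$, each fibre of $f$ is covered by at most $L/r$ sets of diameter at most $r$;
\item[(b)] $f=(\x_2,\dots,\x_{N-2})$ on $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N=3$ this is clear. For $N\ge4$ take a smooth triangulation of $\Gamma$, send its vertices to points in general position in $\R^{N-3}$, and extend affinely. On each simplex of dimension $N-2$ the map has rank $N-3$, so a fibre meets the simplex in at most a segment. This gives (a). For (b), use affine coordinates around an interior point of such a simplex at which $H<0$, and compose $f$ with a translation and a dilation.
\end{proof}

\subsection{Configurations indexed by a binary tree}\label{tree}
Let $k=2^m$. The words $v$ in the letters $+,-$ of length $|v|\le m$ form a rooted binary tree. We identify its leaves with $1,\dots,k$, and write $j|l$ for the initial segment of length $l$ of the leaf $j$. Define
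$$
T=\big\{\omega=(\omega_v)_{1\le|v|\le m}:\ \omega_v\in\S^{N-3},\ \omega_{v+}=-\omega_{v-}\text{ for }|v|<m\big\}\cong(\S^{N-3})^{k-1},
$$
and define points $y_j(\omega)\in\cB$ by
$$
\x(y_j(\omega))=\sum_{l=1}^m4^{-l}\omega_{j|l}.
$$
They are distinct: if $i$ and $j$ first differ at the $l$-th letter, then $|\x(y_i)-\x(y_j)|\ge2\cdot4^{-l}(1-\frac13)$.

The automorphism group $\cG$ of the tree has order $2^{k-1}$. It acts on $T$ by $(g\omega)_{gv}=\omega_v$, and $y_{gj}(g\omega)=y_j(\omega)$. Since the $y_j$ are distinct, the action is free. Let $\mathbb V$ be the quotient of $(\R^{N-3})^k$ by the diagonal.

\begin{lemma}\label{orbit}
The zeros of $\Theta:T\to\mathbb V$, $\Theta(\omega)=[(f(y_j(\omega)))_j]$, are nondegenerate and form a single $\cG$-orbit.
\end{lemma}

\begin{proof}
Let $\omega_v'\in\R^{N-3}$ be $\omega_v$ without its first coordinate. Then $\Theta$ is a linear function of $(\omega'_{v+})_{|v|<m}$. The average of $f(y_j)$ over the leaves below $v+$, minus the average over the leaves below $v-$, equals $2\cdot4^{-|v|-1}\omega'_{v+}$. So this linear map is injective, and by dimension it is bijective. The zeros are therefore the $2^{k-1}$ points with all $\omega_v=\pm e_1$, and near them the $\omega'_{v+}$ are coordinates on $T$. The group $\cG$ acts freely on these points and has the same cardinality.
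\end{proof}

\section{Bifurcation results}\label{secbif}

Let $D_\alpha$ cross the threshold; by continuity, $N-1$ is an eigenvalue of $D$. Let $I_\alpha$ be the functional of $\R\times D_\alpha$ pulled back to $M$, that is, computed with the metric $dt^2+g_\alpha$. In this section all functions are even in $t$.

\subsection{Spectral analysis}
The next lemma is the cylindrical form of computations in \cite{CPP,PPP}.

\begin{lemma}\label{index}
The form $I_\alpha''(w_0)$ has Morse index $\mathfrak n(\alpha)$, and it is degenerate exactly when $N-1$ is an eigenvalue of $D_\alpha$. For $\alpha=1$ its kernel is $K=\{(\cosh t)^{-N/2}Y:Y\in\mathcal E\}$.
\end{lemma}

\begin{proof}
Separation of variables leads to the operators $L_0+\lambda_j(D_\alpha)$ on $\R$, where
$$
L_0=-\partial_t^2+\kappa^2-\frac{N(N+2)}{4\cosh^2t}.
$$
The essential spectrum of $L_0$ is $[\kappa^2,\infty)$. The positive function $(\cosh t)^{-N/2}$ is its first eigenfunction, with eigenvalue $-(N-1)$. The odd function $w_0'$ has one zero, so it is the second, with eigenvalue $0$. Hence $L_0$ is positive definite on the even functions orthogonal to the first eigenfunction, and the lemma follows.
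\end{proof}

Fix an integer $l>N/2$ and $\delta\in(0,1)$ with $(\kappa+\delta)^2<\kappa^2+\lambda_1(D)$. Set $h=(\cosh t)^{\kappa+\delta}$ and
$$
X=\R w_0\oplus h^{-1}H^{l+2}(M),\qquad \mathcal Y=h^{-1}H^l(M)\times h^{-1}H^{l+1/2}(\partial M).
$$
We regard $(F_1,F_2)\in\mathcal Y$ as the functional $z\mapsto\int_MF_1z+\int_{\partial M}F_2z$. Analyticity in Theorem \ref{bif} refers to the space $X$.

\begin{lemma}\label{fred}
The map $F(\alpha,w)=I_\alpha'(w)$ is analytic from a neighbourhood of $(1,w_0)$ in $\R\times X$ to $\mathcal Y$, and $w>0$ in this neighbourhood. The operator $\partial_wF(1,w_0)$ has kernel $K$, and its range is a closed complement of $K\times\{0\}$.
\end{lemma}

\begin{proof}
The linear part of $F$ consists of a second order operator and a conormal derivative, with coefficients analytic in $\alpha$ in every $C^j(\overline D)$. It sends $w_0$ to $(J_\alpha w_0^{q-1},0)$, where $J_\alpha$ is the volume density. This lies in $\mathcal Y$, because $w_0^{q-1}$ is a multiple of $(\cosh t)^{-\kappa-2}$. For $w\in X$, the quotient $w/w_0$ belongs to the unital Banach algebra $\R\oplus(\cosh t)^{-\delta}H^{l+2}(M)\subset L^\infty$. So near $w_0$ we have $w>0$, and $w^{q-1}=w_0^{q-1}(w/w_0)^{q-1}$ is analytic by the binomial series.

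We claim that $(-\Delta+\kappa^2,\partial_\nu):X\to\mathcal Y$ is an isomorphism. Given data in $\mathcal Y$, let $w\in H^1(M)$ be the unique weak solution. Its average $\bar w(t)$ over $D$ satisfies $-\bar w''+\kappa^2\bar w\in h^{-1}H^l(\R)$, so $\bar w\in X$ by variation of constants. Put $z=w-\bar w$ and $h_R=\min\{h,R\}$. Testing with $h_R^2z$ gives
$$
\int_M|\nabla(h_Rz)|^2+\big(\kappa^2-(\kappa+\delta)^2\big)(h_Rz)^2\le C\|h_Rz\|,
$$
with $C$ independent of $R$. Since $h_Rz$ has zero mean on each slice $\{t\}\times D$, the left side is at least $c\|h_Rz\|^2$ by the choice of $\delta$. Thus $hz\in H^1$, and local elliptic estimates give $hz\in H^{l+2}$. The claim follows.

Multiplication by $w_0^{q-2}$ is compact from $X$ to $h^{-1}H^l$, so $\partial_wF(1,w_0)$ is Fredholm of index zero. Its kernel is $K$, which lies in $X$ because $\delta<1$. By symmetry its range annihilates $K$, and hence it is the whole annihilator of $K$.
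\end{proof}

\subsection{Proof of Theorem \ref{bif}}
Let $K^\perp$ be the $L^2$-orthogonal complement of $K$. The analytic implicit function theorem gives $z(\alpha,y)\in X\cap K^\perp$, for $(\alpha,y)$ near $(1,0)$ in $\R\times K$, such that
\begin{equation}\label{LS}
F(\alpha,w_0+y+z(\alpha,y))\in K\times\{0\},\qquad z(\alpha,0)=0,\qquad z(1,y)=O(|y|^2).
\end{equation}
Put $\Psi_\alpha(y)=I_\alpha(w_0+y+z(\alpha,y))$. Its gradient is the element of $K$ in \eqref{LS}. So it is analytic in $(\alpha,y)$, and its zeros give positive solutions. These are nonradial when $y\ne0$, since functions of $t$ alone are orthogonal to $K$.

On $H^1\cap K^\perp$ the form $I_\alpha''(w_0)$ is nondegenerate for $\alpha=1$. Hence it is nondegenerate there, with constant index, for $\alpha$ near $1$. Differentiating \eqref{LS} shows that $\{y+\partial_yz(\alpha,0)y:y\in K\}$ is the $I''_\alpha(w_0)$-orthogonal complement of this space, and that the form restricted to it is $\Psi_\alpha''(0)$. By Lemma \ref{index}, $0$ is a nondegenerate critical point of $\Psi_\alpha$ for $\alpha\ne1$, with different Morse indices on the two sides of $1$.

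The critical groups of a uniformly isolated critical point are invariant under deformation \cite[Chapter I]{Ch}. Therefore the semianalytic set
$$
S=\{(\alpha,y):\nabla\Psi_\alpha(y)=0,\ y\ne0\}
$$
accumulates at $(1,0)$. The curve selection lemma \cite{Lo} gives an analytic curve $c(s)$ with $c(0)=(1,0)$ and $c(s)\in S$ for small $s>0$. By analyticity, $c(s)\in S$ for small $s<0$ as well.

Reparametrize so that one coordinate of $c(s)-c(0)$ equals $\pm s^d$. As long as $c$ is even, take $s^2$ as the new parameter. After finitely many steps $c(s)\ne c(-s)$ for small $s\neq0$, and then $c$ is injective. This proves the main assertion, and (i) is Proposition \ref{mono}.

For (ii), write $y=(\cosh t)^{-N/2}Y$. By \eqref{LS},
$$
\Psi_1(y)-\Psi_1(0)=-\frac{(q-1)(q-2)}6\int_Mw_0^{q-3}y^3+O(|y|^4)=-C_N\int_DY^3+O(|y|^4),
$$
with $C_N>0$. The assumption says that this cubic form has no nonzero critical point. Hence $|\nabla\Psi_1(y)|\ge c|y|^2$ near $0$, and $\alpha_s\ne1$ for $s\ne0$. If $\dim K=1$, the analytic function $\Psi_\alpha'(y)/y$ has nonzero $y$-derivative at $(1,0)$, so $S$ lies in a graph over $\alpha$. Then $s\mapsto\alpha_s$ is injective, hence strictly monotone. \qed

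\section{Multiplicity results}\label{secmult}

From now on $H<0$ somewhere, and $f,\x,\cB,L$ are as in Lemma \ref{slice}. We work in the closed convex cone
$$
\cP=\{w\in H^1(M):\ w\ge0,\ w\text{ is even in $t$ and nonincreasing in }t>0\}.
$$

\subsection{Boundary bubbles}
For $p\in\Gamma$, $0<\e\le\frac14$ and $\beta=\sqrt{1-\e^2}$, let
$$
V_{\e,p}(t,\theta)=c_0\Big(\frac{\e}{2\cosh t-2\beta\,\theta\cdot p}\Big)^{\kappa}\in\cP .
$$
In the cone this is the bubble $\e^{-\kappa}U((x-\beta p)/\e)$. Hence $V=V_{\e,p}$ solves $-\Delta V+\kappa^2V=V^{q-1}$, and
\begin{equation}\label{green}
\langle V,\varphi\rangle=\int_MV^{q-1}\varphi+\int_{\partial M}\varphi\,\partial_\nu V .
\end{equation}
The denominator of $V$ equals $2(\cosh t-1)+2(1-\beta)+\beta|\theta-p|^2$. Also $|\nu(\theta)\cdot p|=|\nu(\theta)\cdot(p-\theta)|\le C|\theta-p|^2$ for $\theta\in\Gamma$. With $z=(t,\theta)$, it follows that
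\begin{equation}\label{point}
V\asymp\frac{\e^\kappa}{(\e+|z-p|)^{N-2}}\ \ (|t|\le1),\qquad V\asymp\e^\kappa e^{-\kappa|t|}\ \ (|t|\ge1),\qquad|\partial_\nu V|\le CV\ \text{ on }\partial M .
\end{equation}
Set $\ell(\e)=\e\log(1/\e)$ if $N=3$, and $\ell(\e)=\e$ if $N\ge4$. The following expansion is essentially that of \cite{AM}.

\begin{lemma}\label{one}
There is $c_N>0$ such that, uniformly in $p$ as $\e\to0$,
$$
\int_MV^q=m_0+O(\e),\qquad\|V\|^2=m_0+O(\ell(\e)),\qquad I(V)=E-\big(c_NH(p)+o(1)\big)\ell(\e).
$$
\end{lemma}

\begin{proof}
By \eqref{green}, $\|V\|^2=\int_MV^q+\int_{\partial M}V\partial_\nu V$ and $I(V)=\frac1N\int_MV^q+\frac12\int_{\partial M}V\partial_\nu V$. Both integrals keep their form in the cone. By \eqref{point}, the exterior of a small fixed ball around $\beta p$ contributes $O(\e^N)$ to the first and $O(\e^{N-2})$ to the second.

In coordinates centred at $\beta p$, the cone is locally $\{x_N>G(x')\}$, with $G(0)=0$, $\nabla G(0)=0$ and $\Delta G(0)=H(p)/\beta$. On the boundary $x\cdot\nu=\frac12\nabla^2G(0)[x',x']+O(|x'|^3)$. Rescaling by $\e$ and averaging over the directions of $x'$, we get
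\begin{align*}
\int_MV^q&=m_0-\frac{\e H(p)}{2(N-1)}\int_{\R^{N-1}}|y|^2U(y,0)^q\,dy+o(\e),\\
\int_{\partial M}V\partial_\nu V&=-\frac{(N-2)\e H(p)}{2(N-1)}\int_{\{y\in\R^{N-1}:|y|<1/\e\}}\frac{|y|^2U(y,0)^2}{1+|y|^2}\,dy+o(\ell(\e)).
\end{align*}
The last integral has a finite positive limit if $N\ge4$. If $N=3$, it is asymptotic to a positive multiple of $\log(1/\e)$.
\end{proof}

\subsection{Many bubbles on one slice}
Fix $\eta\in(0,\frac12)$ with $\frac{q-1}q(1-\eta)^{q-2}>\frac12$. For $s\in[1-\eta,1+\eta]^k$ and $p\in\Gamma^k$, put
$$
W(s,p,\e)=\sum_{i=1}^ks_iV_{\e,p_i},\qquad \Lambda(p,\e)=\sum_{i\ne j}\Big(\frac\e{\e+|p_i-p_j|}\Big)^{N-2},\qquad\e_k=k^{-\frac{N-1}{N-2}} .
$$
The points $p_i$ are allowed to coincide.

\begin{proposition}\label{upper}
There are $c_1\in(0,1)$, $C_1$ and $k_0$, depending only on $D$ and $f$, with the following property. If $k\ge k_0$, $0<\e\le\e_k$ and $f(p_1)=\dots=f(p_k)$, then
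$$
I(W(s,p,\e))\le kE+C_1k\,\ell(\e)-c_1\sum_i(s_i-1)^2-c_1\Lambda(p,\e),\qquad\text{and}\qquad\Lambda(p,\e_k)\ge c_1 .
$$
\end{proposition}

\begin{proof}
All constants in this proof are independent of $k$. Write $V_i=V_{\e,p_i}$ and $d_{ij}=\e+|p_i-p_j|$.

Let $P(r)$ be the number of ordered pairs $i\ne j$ with $|p_i-p_j|\le r$. By Lemma \ref{slice}(a) and the Cauchy--Schwarz inequality, $P(r)\ge k^2r/L-k\ge k^2r/(2L)$ for $2L/k\le r\le1$. Since $\e\le1/k$,
\begin{equation}\label{pairs}
\sum_{i\ne j}d_{ij}^{2-N}=(N-2)\int_0^\infty\frac{P(r)\,dr}{(\e+r)^{N-1}}\ge ck^2\int_{2L/k}^1r^{2-N}dr\ge
\begin{cases}ck^2\log k,&N=3,\\ ck^{N-1},&N\ge4.\end{cases}
\end{equation}
As $\e_k^{N-2}=k^{1-N}$, this proves the second assertion.

Next we use an inequality of the type introduced in \cite{BC}: for $a_i\ge0$,
$$
\Big(\sum_ia_i\Big)^q\ge\sum_ia_i^q+(q-1)\sum_{i\ne j}a_i^{q-1}a_j .
$$
To prove it, normalize $\sum a_i=1$. The right side is then $\sum_ia_i\big[(q-1)a_i^{q-2}-(q-2)a_i^{q-1}\big]$, and the bracket increases to $1$ on $[0,1]$. Together with \eqref{green}, \eqref{point} and the choice of $\eta$, the inequality gives
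$$
I(W)\le\sum_iI(s_iV_i)-c\sum_{i\ne j}\int_MV_i^{q-1}V_j+C\sum_{i\ne j}\int_{\partial M}V_iV_j .
$$
By Lemma \ref{one}, $I(s_iV_i)\le E-c(s_i-1)^2+C\ell(\e)$. Integrating over $|z-p_i|\le\e$ gives $\int_MV_i^{q-1}V_j\ge c\,\e^{N-2}d_{ij}^{2-N}$.

Where $|t|\le1$ and $|z-p_i|\le|z-p_j|$, we have $V_iV_j\le C\e^{N-2}d_{ij}^{5/2-N}|z-p_i|^{3/2-N}$. The last factor is locally integrable on $\partial M$, which has dimension $N-1$. The symmetric region is treated in the same way, and $|t|\ge1$ contributes $O(\e^{N-2})$. Thus $\int_{\partial M}V_iV_j\le C\e^{N-2}d_{ij}^{5/2-N}$.

By Young's inequality, the two sums over $i\neq j$ are together at most
$$
\e^{N-2}\Big(-c\sum_{i\ne j}d_{ij}^{2-N}+Ck^2\Big).
$$
For large $k$ the term $Ck^2$ is absorbed, by \eqref{pairs}.
\end{proof}

Until Section \ref{end} we fix $k=2^m\ge k_0$ so large that
\begin{equation}\label{delta}
\delta_k:=C_1k\,\ell(\e_k)<\min\{E,\ c_1\eta^2,\ c_1^2\}.
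\end{equation}
This is possible because $\delta_k\le Ck^{-1/(N-2)}\log k$. \emph{Constants may now depend on $k$.}

\subsection{A lower bound for concentrated functions}
For a finite signed measure $\mu$ on $\overline M$, let $\|\mu\|_*$ be the supremum of $\int\varphi\,d\mu$ over the $1$-Lipschitz functions with $|\varphi|\le1$. We identify integrable functions with measures, and set
$$
\mu_{s,p}=m_0\sum_is_i^q\,\delta_{p_i}.
$$
Let $a=\frac12$ if $N=3$ and $a=\frac34$ if $N\ge4$. Then $a\le\kappa$, $a<1$ and $\sigma^{2a}=o(\ell(\sigma))$ as $\sigma\to0$.

\begin{lemma}\label{sep}
Let the points $p_j\in\Gamma$ have mutual distances bounded below. Put $V_j=V_{\sigma_j,p_j}$, $\sigma=\max\sigma_j$ and $\overline V=\sum V_j$. Then, for $s\in[1-\eta,1+\eta]^k$,
\begin{gather}
\Big|\langle V_j,\varphi\rangle-\int_MV_j^{q-1}\varphi\Big|\le C\sigma^a\|\varphi\|,\qquad\|I'(\overline V)\|\le C\sigma^a,\qquad I(\overline V)=\sum_jI(V_j)+O(\sigma^{2a}),\label{sep1}\\
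\|V_j^q-m_0\delta_{p_j}\|_*\le C\sigma_j,\qquad\Big\|\Big(\sum_js_jV_j\Big)^q-\mu_{s,p}\Big\|_*\le C\sigma.\label{sep2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{point}, $|\partial_\nu V_j|\le C\sigma^a|z-p_j|^{-\kappa-a}$ for $|t|\le1$. Since $\kappa+a<N/2$, the norm of $\partial_\nu V_j$ in $L^{2(N-1)/N}(\partial M)$ is $O(\sigma^a)$. The trace inequality and \eqref{green} give the first estimate.

On the set where $p_j$ is the nearest of the points, the other $V_i$ have $L^q$ norm $O(\sigma^\kappa)$. By H\"older's inequality, $\overline V^{q-1}-\sum V_j^{q-1}$ is $O(\sigma^\kappa)$ in $L^{q/(q-1)}$. This gives the second estimate.

Finally, \eqref{point} yields, for $i\ne j$,
$$
\int_MV_i^{q-1}V_j+\int_{\partial M}V_iV_j\le C\sigma^{N-2},\qquad\int_MV_j^q\min\{1,|z-p_j|\}\le C\sigma_j .
$$
The remaining estimates follow from these bounds, Lemma \ref{one}, and $0\le(\sum a_j)^q-\sum a_j^q\le C\sum_{i\ne j}a_i^{q-1}a_j$ for $a_j\ge0$.
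\end{proof}

Choose $b>0$ such that, for all $\omega\in T$, the points $y_j=y_j(\omega)$ of Section \ref{tree} have mutual distances at least $5b$, and $\{p\in\Gamma:|p-y_j|\le b\}\subset\cB$. Extend $\x$ from $\cB$ to a bounded Lipschitz map on $\overline M$. Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,b]$ and to $0$ on $[2b,\infty)$, and put $\chi_j(z)=\chi(|z-y_j|)$. We measure local masses, local centres and concentration by
\begin{gather*}
A_j(\mu,\omega)=\int\chi_j\,d\mu-m_0,\qquad B_j(\mu,\omega)=\int\chi_j\,(\x-\x(y_j))\,d\mu\in\R^{N-2},\\
R(\mu,\omega)=\int\min\big\{1,\min_j|z-y_j|^2\big\}\,d\mu .
\end{gather*}
The integrands are bounded and Lipschitz, uniformly in $\omega$.

Suppose that $s\in[1-\eta,1+\eta]^k$ and $|p_j-y_j|\le b$ for all $j$. At $\mu_{s,p}$ we then have
\begin{equation}\label{atomic}
A_j=m_0(s_j^q-1),\qquad B_j=m_0s_j^q\big(\x(p_j)-\x(y_j)\big),\qquad R\le C\sum_j|p_j-y_j|^2 .
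\end{equation}
Consequently, for such $s,p$ and every $\mu$ with $A(\mu,\omega)=0$ and $B(\mu,\omega)=0$,
\begin{equation}\label{loc}
\sum_j\big(|s_j-1|+|p_j-y_j|\big)+R(\mu,\omega)\le C\|\mu-\mu_{s,p}\|_* .
\end{equation}

\begin{proposition}\label{lower}
For all small $\rho>0$ the following holds. If $w\in\cP$ and $\omega\in T$ satisfy $A(w^q,\omega)=0$, $B(w^q,\omega)=0$ and $R(w^q,\omega)=\rho$, then $I(w)\ge kE+\rho^3$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples $(w,\omega,\rho)$ with $\rho\to0$. We omit its index and pass to subsequences freely. We may assume that $y_j(\omega)\to\bar y_j$. The constraints give $\|w^q-m_0\sum\delta_{\bar y_j}\|_*\to0$, and then the energy bound gives $\|w\|^2\le km_0+o(1)$. In particular $w\rightharpoonup0$, and $w\to0$ in $L^2$ on bounded sets.

\emph{Step 1: $w$ is close to a sum of bubbles.} Take Lipschitz functions $\tau_0,\dots,\tau_k\ge0$, even in $t$, with $\sum\tau_j^2=1$. For $j\ge1$ we require $\tau_j=1$ on $\{|z-\bar y_j|\le r\}$ and $\tau_j=0$ on $\{|z-\bar y_j|\ge2r\}$. If $r\to0$ slowly enough, then
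$$
\|w\|^2=\sum_{j=0}^k\|\tau_jw\|^2+o(1),\qquad\int_M(\tau_jw)^q\to m_0\quad(j\ge1).
$$
Flatten $\partial M$ near $\bar y_j$ by a chart which preserves $t$ and is isometric at $\bar y_j$. The sharp inequality $\int_{\R^N_+}|\nabla v|^2\ge m_0^{2/N}(\int_{\R^N_+}|v|^q)^{2/q}$ gives $\|\tau_jw\|^2\ge m_0-o(1)$ for $j\geq 1$. Hence $\|\tau_0w\|\to0$, and the even reflection of each $\tau_jw$ is an extremizing sequence for the Sobolev inequality in $\R^N$.

By \cite{Li}, such a sequence is $o(1)$-close in $\mathcal D^{1,2}(\R^N)$ to translated and rescaled bubbles. Since the supports shrink, the scale $\sigma_j$ tends to $0$ and the centre tends to $\bar y_j$. By symmetry, the centre is at distance $o(\sigma_j)$ from the flat boundary and from $\{t=0\}$, so we may take it to be a point $p_j\in\Gamma$. The function $V_{\sigma_j,p_j}$, blown up at $p_j$ at scale $\sigma_j$, also converges strongly to $U$. Thus $\|\tau_jw-V_{\sigma_j,p_j}\|\to0$.

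On the support of $\nabla\tau_j$ the $L^q$ norm of $w$ tends to zero if $r\to0$ slowly, and we may arrange that the mass of $w^q$ concentrates at a scale $o(r)$. Then $\sigma_j=o(r)$, and writing $w=\sum\tau_j(\tau_jw)$ we get $\|w-\sum V_{\sigma_j,p_j}\|\to0$.

Now minimize $\|w-\sum s_jV_{\sigma_j',p_j'}\|$ over $|s_j-1|\le\eta$, $\sigma_j'/\sigma_j\in[\frac12,2]$ and $p_j'\in\Gamma$ with $|p_j'-p_j|\le\sigma_j$. The minimum tends to $0$. So a minimizer satisfies $s_j\to1$, $\sigma_j'/\sigma_j\to1$ and $|p_j'-p_j|/\sigma_j\to0$, and it is interior. Dropping primes and using the notation of Lemma \ref{sep},
$$
w=\sum_js_jV_j+\varphi,\qquad\|\varphi\|\to0,
$$
where $\varphi$ is even in $t$ and $\langle\cdot,\cdot\rangle$-orthogonal to $V_j$, $\partial_{\sigma_j}V_j$ and $\partial_{p_j}V_j$ for all $j$.

\emph{Step 2: coercivity.} We claim that $I''(\overline V)[\varphi,\varphi]\ge\big(\frac4{N+4}-o(1)\big)\|\varphi\|^2$. We may assume $\varphi\neq0$. The blow-ups of $\varphi/\|\varphi\|$ at $p_j$ at scale $\sigma_j$ converge weakly to functions $\zeta_j\in\mathcal D^{1,2}(\R^N_+)$, with $\sum\int|\nabla\zeta_j|^2\le1$. The blow-ups of $V_j$, $\sigma_j\partial_{\sigma_j}V_j$ and $\sigma_j\partial_{p_j}V_j$ converge strongly, so the orthogonality relations pass to the limit.

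Hence the even extension of $\zeta_j$ is orthogonal in $\mathcal D^{1,2}(\R^N)$ to $U$, to the generator of its rescalings, and to all $\partial_iU$. For the normal direction and the $t$ direction this follows from evenness. For such functions the spectral gap of \cite{BE} reads
$$
(q-1)\int U^{q-2}\zeta_j^2\le\frac N{N+4}\int|\nabla\zeta_j|^2 .
$$
By Rellich's theorem and H\"older's inequality, $\|\varphi\|^{-2}\int_M\overline V^{q-2}\varphi^2\to\sum_j\int_{\R^N_+}U^{q-2}\zeta_j^2$. The claim follows.

\emph{Step 3: conclusion.} On the support of $\chi_j$ we have $w=s_jV_j+\varphi+O(\sigma^a)$ in $L^q$. Also $\int\chi_jV_j^q=m_0+O(\sigma)$. By \eqref{sep1}, \eqref{point} and orthogonality, $\int\chi_jV_j^{q-1}\varphi=O(\sigma^a)$. Expanding the equation $A_j=0$ to first order, we obtain
$$
s_j-1=O(\sigma^a+\|\varphi\|^2).
$$
Thus $\psi=w-\overline V$ equals $\varphi+O(\sigma^a+\|\varphi\|^2)$ in $H^1$. Since $H<0$ on $\cB$, Lemma \ref{one} gives $\sum I(V_j)\ge kE+c\,\ell(\sigma)$. As $I''$ is uniformly continuous on bounded sets, \eqref{sep1} and Step 2 yield
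\begin{align*}
I(w)&=I(\overline V)+I'(\overline V)\psi+\tfrac12I''(\overline V)[\psi,\psi]+o(\|\psi\|^2)\\
&\ge kE+c\,\ell(\sigma)+c\|\varphi\|^2-C\sigma^{2a}\ \ge\ kE+c'(\sigma+\|\varphi\|^2).
\end{align*}
On the other hand, \eqref{loc} and \eqref{sep2} give $\rho\le C(\sigma+\|\varphi\|)$. Hence $I(w)\ge kE+c\rho^2$, which contradicts $I(w)<kE+\rho^3$.
\end{proof}

\subsection{The linking property}

\begin{proposition}\label{link}
There is $\rho>0$ with the following property. Let $\Xi:[0,1]\times\cP\to\cP$ be continuous, with $\Xi_0=\mathrm{id}$ and $I\circ\Xi_\tau\le I$ for all $\tau$. Then there is $w\in\cP$ such that
$$
I(w)\le kE+\delta_k\qquad\text{and}\qquad I(\Xi_1(w))\ge kE+\rho^3 .
$$
\end{proposition}

\begin{proof}
We shall choose $\rho$ first, and then $\e_*\in(0,\rho)$. Let
$$
Q=[1-\eta,1+\eta]^k\times\Gamma^k\times[\e_*,\e_k]\times T .
$$
Let $Q^\circ$ be the open subset on which $|s_i-1|<\eta$ for all $i$, $\e_*<\e<\e_k$, and the $p_i$ are distinct. Given $\vartheta\in[0,1]$ and a measure $\mu$ depending on $(s,p,\e)$, consider
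$$
\mathcal F(s,p,\e,\omega)=\Big([(f(p_i))_i],\ A(\mu,\omega),\ B(\mu,\omega),\ R(\mu,\omega)+\vartheta\e-\rho\Big)\in\mathbb V\times\R^k\times(\R^{N-2})^k\times\R .
$$
Both $Q^\circ$ and the target have dimension $(N-3)(k-1)+(N-1)k+1$. With $W=W(s,p,\e)$, we use two continuous homotopies, which agree when $\vartheta=\tau=0$:
\begin{align*}
&\text{(H1)}\qquad\mu=(1-\vartheta)W^q+\vartheta\mu_{s,p},&&\vartheta\in[0,1];\\
&\text{(H2)}\qquad\mu=(\Xi_\tau W)^q,\quad\vartheta=0,&&\tau\in[0,1].
\end{align*}
The symmetric group $\mathfrak S_k$ permutes the pairs $(s_i,p_i)$ and acts on $\mathbb V$. The group $\cG$ acts on $\omega$ and permutes the components of $A$ and $B$. All the maps $\mathcal F$ are equivariant under $\mathfrak S_k\times\cG$, which acts freely on $Q^\circ$.

\emph{Step 1: the zeros of {\rm(H1)} lie in $Q^\circ$.} Consider zeros with any $\e\in(0,\e_k]$, and let $\rho\to0$; all limits below are uniform. We have $\rho\ge\min\{R(W^q,\omega),\e\}$. By compactness, $R(W^q,\omega)$ has a positive lower bound when $\e$ stays away from $0$. Hence $\e\to0$.

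Put $\mu'=(1-\vartheta)\sum s_i^qV_{\e,p_i}^q+\vartheta\mu_{s,p}$. Then $\mu'\le\mu\le k^{q-1}\mu'$. Moreover $\|\mu'-\mu_{s,p}\|_*\le C\e$, by the first estimate in \eqref{sep2}, which concerns a single bubble. It follows that $R(\mu_{s,p},\omega)\to0$, so every $p_i$ is at distance $o(1)$ from some $y_j$. From $A_j=0$ we get $\int\chi_j\,d\mu_{s,p}\ge k^{1-q}m_0-o(1)$, so every $y_j$ is approached by some $p_i$.

After a permutation, therefore, $|p_j-y_j|\le b$ for all $j$. In particular the $p_j$ are separated. Now \eqref{sep2} and \eqref{loc} give $|s_j-1|\le C\e$ and $\rho\le C_2\e$, for some $C_2\ge1$.

Fix $\rho<\e_k$ so small that Proposition \ref{lower} applies, that these conclusions hold, and that they force $|s_j-1|<\eta$ and $\e<\e_k$. Then fix $\e_*<\rho/C_2$ with $C_1k\,\ell(\e_*)<\rho^3$. This completes Step 1. Neither choice depends on $\Xi$.

\emph{Step 2: the zeros of {\rm(H2)} lie in $Q^\circ$.} At a zero, Proposition \ref{lower} gives $I(W)\ge I(\Xi_\tau W)\ge kE+\rho^3$. Also $f(p_1)=\dots=f(p_k)$, so Proposition \ref{upper} yields
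$$
\rho^3+c_1\sum_i(s_i-1)^2+c_1\Lambda(p,\e)\le C_1k\,\ell(\e)\le\delta_k .
$$
The choice of $\e_*$ excludes $\e=\e_*$. Condition \eqref{delta} excludes $|s_i-1|=\eta$. It also excludes $\e=\e_k$, where $\Lambda\ge c_1$, and $p_i=p_j$ with $i\neq j$, where $\Lambda\ge1$.

\emph{Step 3: the zeros for $\vartheta=1$.} Here $\mu=\mu_{s,p}$. By Step 1 and \eqref{loc}, the zeros are given, up to a permutation, by
$$
s_j=1,\qquad p_j=y_j(\omega),\qquad\e=\rho,\qquad\Theta(\omega)=0 .
$$
By Lemma \ref{orbit} they form one orbit of $\mathfrak S_k\times\cG$. Near them $\mathcal F$ is smooth. Let $(\dot s,\dot p,\dot\e,\dot\omega)$ be in the kernel of its differential. By \eqref{atomic}, $\dot s=0$ and $\dot p_j=dy_j(\dot\omega)$. The first component then gives $d\Theta(\dot\omega)=0$, so $\dot\omega=0$. Since $R$ vanishes to second order, $\dot\e=0$. The zeros are thus nondegenerate.

\emph{Step 4: parity.} The maps $\mathcal F$ descend to sections of a vector bundle over the manifold $Q^\circ/(\mathfrak S_k\times\cG)$, of rank equal to its dimension. Since $Q$ is compact, Steps 1 and 2 show that the zero set of the combined homotopy is compact. By Step 3, the section at one end has exactly one zero, which is transversal.

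Suppose that the section at the other end, $\tau=1$, had no zero. Then the zero set of a smooth transversal approximation of the homotopy would be a compact one-dimensional manifold with exactly one boundary point, which is impossible. So (H2) has a zero with $\tau=1$. By Propositions \ref{upper} and \ref{lower}, the corresponding $w=W(s,p,\e)$ has the required properties.
\end{proof}

\subsection{Palais--Smale sequences in $\cP$}

\begin{lemma}\label{PS}
Let $w_n\in\cP$, $I(w_n)\to c$ and $I'(w_n)\to0$. Then there is a critical point $w\in\cP$, possibly zero, such that $c-I(w)\in E\,\mathbb Z$.
\end{lemma}

\begin{proof}
Since $I(w_n)-\frac1qI'(w_n)w_n=\frac1N\|w_n\|^2$, the sequence is bounded. A subsequence converges weakly and a.e.\ to a critical point $w\in\cP$. By the Brezis--Lieb lemma,
$$
N(c-I(w))=\lim\int_M|w_n-w|^q .
$$
We show that this limit is an integer multiple of $m_0$.

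By monotonicity, $w_n(t,\cdot)\le|t|^{-1}\int_0^{|t|}w_n(\tau,\cdot)\,d\tau$, and the right side has norm at most $C|t|^{-1/2}$ in $H^1(D)$. As $\dim D=N-1$, the space $H^1(D)$ embeds in $L^{\tilde q}(D)$ for some $\tilde q>q$. Hence $\|w_n(t,\cdot)\|_{L^{\tilde q}(D)}\le C|t|^{-1/2}$. Since $q>2$, Vitali's theorem gives
\begin{equation}\label{tail}
w_n\to w\quad\text{in }L^q(M\cap\{|t|>1\}).
\end{equation}

Let $u_n,u$ be the corresponding functions in the cone. Extend $u_n-u$ from the Lipschitz domain $\Omega=\Sigma_D\cap\{e^{-2}<|x|<e^2\}$ to functions $v_n\rightharpoonup0$ in $H^1(\R^N)$ with support in a fixed ball. We apply the profile decomposition of \cite{Ge}. Along a subsequence, there are pairwise asymptotically orthogonal sequences of scales and centres $(h_n^l,x_n^l)$ such that
$$
(h_n^l)^\kappa v_n(x_n^l+h_n^l\,\cdot)\rightharpoonup\varphi^l .
$$
Moreover, $v_n$ minus the sum of the first $l_0$ rescaled profiles tends to $0$ in $L^q$, as $n\to\infty$ and then $l_0\to\infty$.

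Since $v_n\to0$ in $L^2$, every nonzero profile has $h_n^l\to0$, and we may assume that $x_n^l$ converges. Let $\Omega^l$ be the limit of $(\Omega-x_n^l)/h_n^l$ along a further subsequence. By orthogonality,
$$
\lim\int_\Omega|u_n-u|^q=\sum_l\int_{\Omega^l}|\varphi^l|^q .
$$
By \eqref{tail}, a term can be nonzero only if $e^{-1}\le\lim|x_n^l|\le e$. In that case $\Omega^l$, if nonempty, is $\R^N$ or a half-space. On $\Omega^l$ the profile is also the weak limit of the rescaled $u_n$. So it is a nonnegative weak solution of $-\Delta\varphi=\varphi^{q-1}$, with the Neumann condition in the case of a half-space. After reflection it is zero or a bubble, by \cite{CGS}. Each term therefore equals $0$, $m_0$ or $2m_0$.
\end{proof}

\subsection{Main results}\label{end}

\begin{proof}[Proof of Theorem \ref{mult}]
We have $\nabla I(w)=w-(-\Delta+\kappa^2)^{-1}w_+^{q-1}$, with Neumann conditions. The resolvent equals
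$$
\int_0^\infty e^{-\kappa^2\tau}\,e^{\tau\partial_t^2}\otimes e^{\tau\Delta_D}\,d\tau .
$$
The heat semigroup of $\R$ preserves nonnegative symmetric decreasing functions, and the Neumann heat semigroup of $D$ preserves positivity. Hence $w-\nabla I(w)\in\cP$ for $w\in\cP$.

The field $-\nabla I/(1+\|\nabla I\|)$ is bounded and locally Lipschitz. By convexity, its Euler polygons with step at most $1$ stay in $\cP$. So its flow is global and leaves $\cP$ invariant.

Let $k$ satisfy \eqref{delta}, and let $\rho$ be given by Proposition \ref{link}. Suppose that $\|\nabla I\|$ had a positive lower bound on $\cP\cap\{kE+\rho^3\le I\le kE+\delta_k\}$. Then in finite time the flow would carry $\cP\cap\{I\le kE+\delta_k\}$ into $\{I<kE+\rho^3\}$, contradicting Proposition \ref{link}. Hence $\cP$ contains a Palais--Smale sequence at a level in $(kE,kE+\delta_k]$.

By Lemma \ref{PS} there is a critical point $w_k\in\cP$ with
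$$
I(w_k)\in E\,\mathbb Z+(0,\delta_k].
$$
Since $\delta_k<E$, we have $w_k\ne0$. By the maximum principle, $w_k$ gives a solution of \eqref{P}, and this solution is Kelvin invariant.

Now let $k=2^m\to\infty$. The residues of $I(w_k)$ modulo $E$ are positive and tend to $0$. So each value of the energy occurs for only finitely many $k$. This applies in particular to the energy of the radial solutions, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By Theorem \ref{mult}, it suffices to show that for $N=3$ the condition $H\ge0$ implies convexity. One principal curvature of a cone vanishes. So if $H\ge0$, then $\Sigma_D$ is locally convex at every boundary point other than $0$.

The pairs $(x,y)\in\Sigma_D\times\Sigma_D$ with $0\notin[x,y]$ form a connected dense set, because the excluded pairs have codimension two. In this set, the pairs with $[x,y]\subset\Sigma_D$ form a nonempty open subset. The subset is also relatively closed: by local convexity, a segment in $\overline{\Sigma_D}\setminus\{0\}$ with endpoints in $\Sigma_D$ cannot have a first point of contact with the boundary. Hence $\overline{\Sigma_D}$ is convex, and so is its interior $\Sigma_D$.

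(ii) Let $G\subset\R^{N-1}$ be a smooth bounded domain, strictly starshaped with respect to $0$, with a boundary point at which all principal curvatures are negative. For $0<\alpha\le1$, the cone $\{x_N>0,\ x'/x_N\in\alpha G\}$ is the epigraph of a Lipschitz function. Along the ray over the chosen point its second fundamental form is negative semidefinite and nonzero, so Theorem \ref{mult} applies. The spherical section $D$ of this cone is bi-Lipschitz to $\alpha G$, uniformly in $\alpha$. Thus $\lambda_1(D)\ge c\,\alpha^{-2}$, which exceeds $\Lambda$ for small $\alpha$.
\end{proof}

\end{document}
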